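\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{{\operatorname{G}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\bl}{\bar\ell}
\newcommand{\p}{\partial}

\title[The isoperimetric inequality for the invariant action]{The Isoperimetric Inequality for the Invariant Symplectic Action: All Exponents, and Decay without Loss}
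\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Hamiltonian action of a compact connected Lie group, with moment map $\mu$. For $p\le2$, Ziltener's isoperimetric inequality bounds the invariant action of a short pair of loops by the $L^p$-norm of its covariant velocity and the $L^{p/(p-1)}$-norm of $\mu$. I determine all exponents for which the inequality holds with its sharp constants: for every $p\in[1,\infty]$ the exponent $p/(p-1)$ can be replaced by $\max\{1,1/(p-1)\}$, and by no smaller number in $[1,\infty]$. The inequality is proved with the limiting constant $1/(4\pi)$, up to an error of optimal order, and is extended to locally free actions. As an application, the energy of a vortex on the half-cylinder decays at the optimal rate, with no loss in the exponent, for every area form that satisfies a spectral lower bound.
\end{abstract}

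\maketitle
\tableofcontents

\section{Motivation and main results}\label{sec:main}

Let a compact connected Lie group $\G$ act on a symplectic manifold $(M,\om)$ with equivariant moment map $\mu:M\to\g^*$. We write $L_x:\g\to T_xM$ for the infinitesimal action, so that $\om(L_x\xi,\cdot)=d\lan\mu,\xi\ran$. We fix an invariant $\om$-compatible almost complex structure $J$ and use the metric $\om(\cdot,J\cdot)$ on $M$. An invariant inner product identifies $\g^*$ with $\g$.

Let $M^*$ be the set of points with trivial stabilizer and $M^\circ$ the set of points with finite stabilizer. For a compact set $K\subseteq M^\circ$ put
\begin{align*}
m_K&:=\inf\{|L_x\xi|\mid x\in K,\ |\xi|=1\},\\
k_K&:=\text{the largest order of an element of $\G$ that fixes a point of $K$}.
\end{align*}
We measure $\mu(x)$ in the norm dual to the metric of the orbit through $x$:
\[\rho(x):=\max\{\lan\mu(x),\xi\ran\mid |L_x\xi|\le1\}.\]
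Thus $\rho\le|\mu|/m_K$ on $K$. For $v\in T_xM$ let $v^H$ be the component orthogonal to the orbit. The length in $M^\circ/\G$ of a loop $x:S^1=\R/\Z\to M^\circ$ is $\bl(x):=\int_0^1|\dot x^H|\,dt$.

\begin{defi}\label{defi:action}
An \emph{equivariant primitive} on an invariant open set is an invariant one-form $\beta$ with $d\beta=\om$ and $\beta(L_x\xi)=-\lan\mu(x),\xi\ran$. If $(x,\xi)\in C^\infty(S^1,K\times\g)$ and $\bl(x)$ is small, the \emph{invariant action} of $(x,\xi)$ is
\[\A(x,\xi):=-\int_0^1\beta(\dot x+L_x\xi)\,dt,\]
where $\beta$ is an equivariant primitive on a neighborhood of the orbit $\G x(0)$.
\end{defi}

Section \ref{subsec:back} makes this precise and shows that for $K\subseteq M^*$ it is the functional defined by Ziltener \cite{Zi1}. The first isoperimetric inequality for such a functional, with $L^2$-norms and a large constant, is Lemma 11.3 of Gaio and Salamon \cite{GS}. Write $p':=p/(p-1)$. Ziltener \cite[Theorem 2]{Zi1} proved that for compact $K\subseteq M^*$, $c>1/(4\pi)$ and $1\le p\le 2$,
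\begin{equation}\label{eq:Zi}
|\A(x,\xi)|\le c\,\|\dot x+L_x\xi\|_p^2+\frac{\pi}{m_K^2}\|\mu\circ x\|_{p'}^2
\end{equation}
whenever $\bl(x)$ is small enough, and that neither constant can be lowered. The inequality is a basic tool in the compactness theory of vortices \cite{Zi2}.

The exponents in \eqref{eq:Zi} are those of H\"older's inequality. It turns out that they are not the right ones. The first main result is the following.

\begin{thm}[Isoperimetric inequality]\label{thm:isoperi}
For every compact set $K\subseteq M^\circ$ there are constants $\de>0$ and $C$ such that the following holds. Let $p,q\in[1,\infty]$ and $c\in\R$ satisfy
\begin{equation}\label{eq:range}
4\pi c\ge k_K,\qquad p'\le q+(4\pi c)^2 .
\end{equation}
Then every pair $(x,\xi)\in C^\infty(S^1,K\times\g)$ with $\bl(x)<\de$ satisfies
\begin{equation}\label{eq:isoperi}
|\A(x,\xi)|\le c\big(1+C\bl(x)\big)\|\dot x+L_x\xi\|_p^2+\frac1{4c}\|\rho\circ x\|_q^2 .
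\end{equation}
\end{thm}

For a free action and $c=1/(4\pi)$ we obtain a statement that contains \eqref{eq:Zi}.

\begin{cor}\label{cor:free}
If $K\subseteq M^*$ is compact, there are $\de>0$ and $C$ such that
\[|\A(x,\xi)|\le\Big(\frac1{4\pi}+C\bl(x)\Big)\|\dot x+L_x\xi\|_p^2+\frac\pi{m_K^2}\|\mu\circ x\|_q^2\]
for all $(x,\xi)\in C^\infty(S^1,K\times\g)$ with $\bl(x)<\de$ and all $p,q\in[1,\infty]$ with $q\ge1/(p-1)$.
\end{cor}

For instance, when $p=2$ the $L^2$-norm of $\mu\circ x$ in \eqref{eq:Zi} can be replaced by its $L^1$-norm at no cost. The next result shows that both conditions in \eqref{eq:range}, the constant $1/(4c)$, and the order of the error term are optimal.

\begin{thm}[Sharpness]\label{thm:sharp}
For every integer $k\ge1$ there are a Hamiltonian circle action and a compact set $K\subseteq M^\circ$, with $k_K=k$, $m_K=1$ and $\rho=|\mu|$, that have the following properties.
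\begin{enumerate}[(i)]
\item Let $p,q\in[1,\infty]$ and $b,c>0$. Suppose that for every $c'>c$ the inequality
\[|\A(x,\xi)|\le c'\|\dot x+L_x\xi\|_p^2+b\|\mu\circ x\|_q^2\]
holds for all pairs in $K\times\g$ with $\bl(x)$ sufficiently small. Then $4\pi c\ge k$ and $4bc\ge1$. If $4bc=1$, then $p'\le q+(4\pi c)^2$.
\item Let $c=k/(4\pi)$. There are pairs in $K\times\g$ with arbitrarily small $\bl(x)>0$ such that, for all $p$ and $q$,
\[|\A(x,\xi)|\ge c\big(1+c\,\bl(x)\big)\|\dot x+L_x\xi\|_p^2+\frac1{4c}\|\mu\circ x\|_q^2 .\]
\end{enumerate}
\end{thm}

So for $p'>q+(4\pi c)^2$ the second constant must exceed $1/(4c)$. I do not compute its best value in that case. The hypothesis $K\subseteq M^\circ$ is also needed for a bound in terms of $|\mu|^2$. Indeed, let $S^1$ rotate $\C$, with $\mu(z)=-\pi|z|^2$. The constant pair $(z,\xi)$ with $\xi=1/(8\pi c)$ has $|\A|-c|L_z\xi|^2=|z|^2/(16c)$, and this is not $O(|\mu|^2)$ as $z\to0$.

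The proof of Theorem \ref{thm:isoperi} rests on one geometric observation. The quotient velocity $\dot x^H$ has a part that encloses symplectic area and an orthogonal part that changes $\rho$. The second part is not used in \cite{Zi1}. Keeping it reduces the problem to an inequality for functions on the circle. We prove that inequality by a calibration in the spirit of Schmidt's proof \cite{Sch} of the planar isoperimetric inequality, combined with a bound for power means.

We turn to the application. Let $\Sigma:=[0,\infty)\times S^1$ carry a smooth area form $\lam^2ds\wedge dt$, with $\lam>0$. (Other circumferences reduce to this one by scaling.) For $w=(u,\Phi,\Psi):\Sigma\to M\times\g\times\g$ put
\[v_s:=\p_su+L_u\Phi,\qquad v_t:=\p_tu+L_u\Psi,\qquad F:=\p_s\Psi-\p_t\Phi+[\Phi,\Psi].\]
The vortex equations of \cite{CGS,Mu} read
\begin{equation}\label{eq:vort}
v_s+Jv_t=0,\qquad F+\lam^2\mu\circ u=0 .
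\end{equation}
The energy density $e_w$ of a solution and the energy of its tails are given by
\[\lam^2e_w=|v_t|^2+\lam^2|\mu\circ u|^2,\qquad E(s):=\int_{[s,\infty)\times S^1}e_w\,\lam^2\,ds\wedge dt .\]
We assume the following.

\medskip
\noindent{\bf (H$^\circ$)} The set $\{|\mu|\le\eps\}$ is compact for some $\eps>0$, and $\emptyset\ne\mu^{-1}(0)\subseteq M^\circ$.
\medskip

Write $m:=m_{\mu^{-1}(0)}$ and $k:=k_{\mu^{-1}(0)}$. Let $\sigma(s)$ be the lowest eigenvalue of $-\p_t^2+m^2\lam(s,\cdot)^2$ on $S^1$, with $\sigma:=\infty$ if $\G$ is trivial, and put
\[\kappa(s):=\min\big\{2\pi/k,\ \sqrt{\sigma(s)}\big\}.\]

\begin{thm}[Decay without loss]\label{thm:decay}
Assume {\rm(H$^\circ$)} and $\inf\sigma>0$. Let $w$ be a smooth solution of \eqref{eq:vort} on $\Sigma$ with finite energy, such that $u(\Sigma)$ has compact closure. Then there is a constant $C$ such that
\begin{equation}\label{eq:decay}
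E(s)\le C\exp\Big(-2\int_0^s\kappa(s')\,ds'\Big),\qquad\forall s\ge0 .
\end{equation}
\end{thm}

Solutions of class $W^{1,p}_{\rm loc}$, $p>2$, are covered as well, since they are gauge equivalent to smooth ones on $\{s>0\}$; see \cite[Section 3.2]{Zi1}. The rate in \eqref{eq:decay} is attained for every $k$ and every $\lam$ that is independent of $s$. The hypothesis on $\sigma$ cannot be omitted. Both facts are shown in Remark \ref{rmk:opt}.

For comparison, \cite[Theorem 3]{Zi1} assumes that $k=1$ and that the area form is \emph{admissible}, which means
\begin{equation}\label{eq:adm}
\lam\ge\frac{2\pi}m,\qquad \sup_\Sigma\big(|d(\lam^{-1})|^2+\Delta(\lam^{-2})\big)<2m^2 ,
\end{equation}
and gives $e_w\le C_\eps\lam^{-2}e^{(-4\pi+\eps)s}$ for each $\eps>0$. Venugopalan \cite{Ve} notes that for constant $\lam$ admissibility can be dropped if one gives up the optimal rate. Orbifold quotients are treated by Venugopalan and Woodward \cite{VW}, Chen, Wang and Wang \cite{CWW}, and Tian and Xu \cite{TX}. The dependence on the order of a stabilizer element, and the device of iterating a loop, are known from this work. In \cite{CWW} one has $\lam=e^{bs}$ with $b\ge0$, and the rates obtained lie strictly below the value determined by the limiting holonomy.

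Theorem \ref{thm:decay} has no $\eps$ and imposes nothing on the derivatives of $\lam$. When the derivative condition does hold, we get a pointwise bound.

\begin{cor}\label{cor:point}
In the setting of Theorem \ref{thm:decay}, assume that $k=1$ and that the second inequality in \eqref{eq:adm} holds. Then
\[e_w(s,t)\le C\lam^{-2}\exp\Big(-2\int_0^s\kappa(s')\,ds'\Big),\qquad\forall s\ge1,\ t\in S^1 .\]
In particular, $e_w\le C\lam^{-2}e^{-4\pi s}$ for every admissible area form.
\end{cor}

As in \cite{GS,Zi1}, decay is deduced from an energy action identity and an isoperimetric inequality. For general $\lam$ the mean value inequality used there is not available, and we replace it by an integrality argument in equivariant cohomology.

\section{Invariant symplectic action}\label{sec:action}

In this section $K\subseteq M^\circ$ is compact. We may replace $K$ by $\G K$, so we take it to be invariant. The letter $C$, and the constants implicit in $O(\cdot)$, depend only on $K$ and the fixed geometric data. They may change from line to line.

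\subsection{Background}\label{subsec:back}

On $M^\circ$ define the $\g$-valued one-form $\theta_x:=(L_x^*L_x)^{-1}L_x^*$. Then $v=v^H+L_x\theta_x(v)$. We call $H_x:=\ker\theta_x$ the horizontal space. The one-form $\lan\mu,\theta\ran$ is invariant and takes the value $\lan\mu,\xi\ran$ on $L_x\xi$. By Cartan's formula the closed two-form
\[\Omega:=\om+d\lan\mu,\theta\ran\]
is therefore basic, that is, invariant and zero on vectors tangent to the orbits.

Let $x_0\in K$ have stabilizer $\Gamma$, and put $\phi:=\exp_{x_0}$. By the slice theorem there is an open ball $B\subseteq H_{x_0}$ around $0$ such that
\begin{equation}\label{eq:tube}
\G\times B\to U:=\G\phi(B),\qquad(g,z)\mapsto g\phi(z),
\end{equation}
is a covering of an open subset of $M^\circ$. Its deck transformations are $(g,z)\mapsto(g\gamma^{-1},\gamma z)$, $\gamma\in\Gamma$. We choose $B$ so small that a larger ball has the same property, and we cover $K$ by finitely many such tubes $U$.

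The form $\phi^*\Omega$ on $B$ has a $\Gamma$-invariant primitive $\alpha_0$. Its pullback to $\G\times B$ descends to a basic one-form $\alpha$ on $U$ with $d\alpha=\Omega$. Hence
\begin{equation}\label{eq:beta}
\beta:=\alpha-\lan\mu,\theta\ran
\end{equation}
is an equivariant primitive on $U$.

Fix $R>0$ so small that the $R$-neighborhood of each orbit in $K$ lies in one of the tubes. In Definition \ref{defi:action} we use the $R$-neighborhood of $\G x(0)$. The next lemma shows that the action is well defined. Since primitives can be restricted, a smaller $R$ gives the same value for short enough loops.

\begin{lemma}\label{le:lift}
There are constants $\de>0$ and $C$ such that the following holds for every $(x,\xi)\in C^\infty(S^1,K\times\g)$ with $\bl:=\bl(x)<\de$.
\begin{enumerate}[(i)]
\item The loop $x$ lies in the $R$-neighborhood of $\G x(0)$.
\item There are an integer $n\le k_K$ and a smooth map $g:\R/n\Z\to\G$ such that the loop $x':=g^{-1}x:\R/n\Z\to M$ has length at most $C\bl$. This loop bounds a disk $u':\D\to M$ of diameter at most $C\bl$ and area at most $C\bl^2$. With $\xi':=g^{-1}\xi g+g^{-1}\dot g$ we have, for every choice of $\beta$,
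\begin{equation}\label{eq:lift}
n\A(x,\xi)=-\int_\D u'^*\om+\int_0^n\lan\mu\circ x',\xi'\ran\,dt .
\end{equation}
The same statements hold with $n$ replaced by $k_K!$.
\item If $K\subseteq M^*$, then $x$ is admissible in the sense of \cite{Zi1}, and $\A(x,\xi)$ is the action of \cite[Definition 1]{Zi1}.
\end{enumerate}
\end{lemma}

\begin{proof}
The horizontal path that starts at $x(0)$ and runs through the orbits $\G x(t)$, $t\in[0,1]$, has length $\bl$. This gives (i) for $\de\le R$. So $x$ lies in one of the tubes.

Lift $x:\R\to U$ through \eqref{eq:tube}, so that $x=g\phi(z)$. There is $\gamma\in\Gamma$ with $g(t+1)=g(t)\gamma^{-1}$ and $z(t+1)=\gamma z(t)$. Let $n\le k_K$ be the order of $\gamma$. Then $g$ and $z$ are $n$-periodic, and $x'=\phi(z)$. The linear maps $\zeta\mapsto(d\phi(z)\zeta)^H$ are injective for $z\in\bar B$, and $\dot x^H=g\,(d\phi(z)\dot z)^H$. Hence
\begin{equation}\label{eq:zdot}
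|\dot z|\le C|\dot x^H| .
\end{equation}
For $u'$ take the image under $\phi$ of the cone
\begin{equation}\label{eq:cone}
(\tau,t)\mapsto z(0)+\tau\big(z(t)-z(0)\big),\qquad(\tau,t)\in[0,1]\times\R/n\Z,
\end{equation}
with $\tau$ reparametrized so that $u'$ is constant near the center. The bounds in (ii) follow from \eqref{eq:zdot}. For small $\de$ the disk lies in the $R$-neighborhood of $\G x(0)$. Since $\dot x'+L_{x'}\xi'=g^{-1}(\dot x+L_x\xi)$ and $\beta$ is invariant, Stokes' theorem gives \eqref{eq:lift}. The argument applies equally to the period $k_K!$.

For (iii), note that $n=1$. By \cite[Lemma 8(ii)]{Zi1} there is $\eps>0$ with the following property. If a loop $x'$ in $K$ and a gauge transform $hx'$ both have length less than $\eps$, then their usual symplectic actions differ by $\int_0^1\lan\mu\circ x',h^{-1}\dot h\ran\,dt$. If $C\de<\eps$, this shows that $g^{-1}$ is a gauge transformation of the kind required in the definition of admissibility. The action of \cite{Zi1} is then, by definition, the right hand side of \eqref{eq:lift}.
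\end{proof}

\subsection{Key Lemma}\label{subsec:key}

The following lemma reduces our estimates of the action to statements about three real functions on the circle.

\begin{lemma}[Key Lemma]\label{le:key}
There are constants $\de>0$ and $C$ with the following property. Let $(x,\xi)\in C^\infty(S^1,K\times\g)$ satisfy $\bl:=\bl(x)<\de$, and let $n\le k_K$ be as in Lemma \ref{le:lift}. Then there are continuous functions $h,v\ge0$ and a Lipschitz function $y$ on $S^1$ such that
\begin{equation}\label{eq:key1}
0\le y\le\rho\circ x,\qquad h^2+v^2+\dot y^2\le|\dot x+L_x\xi|^2\quad\text{a.e.},
\end{equation}
and
\begin{equation}\label{eq:key2}
|\A(x,\xi)|\le\frac n{4\pi}\|h\|_1^2+\int_0^1yv\,dt+C\bl\,\big(\bl+\min\rho\circ x\big)\|\dot x+L_x\xi\|_1 .
\end{equation}
\end{lemma}

\begin{proof}\setcounter{claim}{0}
Take $\de\le1$ as in Lemma \ref{le:lift}, and keep the notation of its proof. For a horizontal vector $a$ write
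\[Ja=Ta+Sa,\]
where $Ta$ is horizontal and $Sa$ is tangent to the orbit. Put
\[\eta:=\xi+\theta(\dot x),\qquad v:=|L_x\eta|,\qquad h_0:=|T\dot x^H|,\qquad y_0:=\rho\circ x .\]
Then
\begin{equation}\label{eq:split}
h_0^2+|S\dot x^H|^2=|\dot x^H|^2,\qquad|\dot x^H|^2+v^2=|\dot x+L_x\xi|^2 .
\end{equation}
By \eqref{eq:beta} we have $\A(x,\xi)=-\int_0^1\alpha(\dot x)\,dt+\int_0^1\lan\mu\circ x,\eta\ran\,dt$. The definition of $\rho$ now gives
\begin{equation}\label{eq:first}
|\A(x,\xi)|\le\Big|\int_0^1\alpha(\dot x)\,dt\Big|+\int_0^1y_0v\,dt .
\end{equation}

\begin{claim}\label{cl:lip}
The function $y_0$ is Lipschitz, and $|\dot y_0|\le|S\dot x^H|+Cy_0|\dot x^H|$ a.e.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:lip}.}
With $Q:=L^*L$ we have $\rho=|Q^{-1/2}\mu|$. So $y_0$ is Lipschitz, and $\rho$ is comparable to $|\mu|$ on $K$. Put $\zeta:=Q^{-1}\mu$, so that $|L\zeta|=\rho$. Differentiating $\rho^2=\lan\mu,Q^{-1}\mu\ran$ in a horizontal direction $a$ gives
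\[\tfrac12d(\rho^2)a=\om(L\zeta,a)+O(\rho^2|a|)=-\lan L\zeta,Sa\ran+O(\rho^2|a|).\]
Since $\rho$ is invariant, we may take $a=\dot x^H$. This proves the bound where $y_0>0$. On the set $\{y_0=0\}$ we have $\dot y_0=0$ a.e. Claim \ref{cl:lip} follows.
\medskip

Put $\eps:=\bl+\min y_0$. Since $\rho$ is bounded on $K$, Claim \ref{cl:lip} implies
\begin{equation}\label{eq:osc}
\max y_0-\min y_0\le C\bl,\qquad y_0\le C\eps,\qquad|\mu\circ x|\le C\eps .
\end{equation}

\begin{claim}\label{cl:area}
We have $\big|\int_0^1\alpha(\dot x)\,dt\big|\le\frac n{4\pi}\|h_0\|_1^2+C\eps\bl^2$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:area}.}
Let $a,a'$ be horizontal vectors at a point of $K$. Then $\om(Ja,Sa')=-\lan a,Sa'\ran=0$, and likewise $\om(Sa,Ja')=0$. Therefore
\[\om(Ta,Ta')=\om(Ja-Sa,Ja'-Sa')=\om(a,a')+\om(Sa,Sa').\]
Moreover $\om(L\xi_1,L\xi_2)=\lan\mu,[\xi_1,\xi_2]\ran$ and $\Omega(a,a')=\om(a,a')+\lan\mu,d\theta(a,a')\ran$. It follows that
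\begin{equation}\label{eq:OmT}
\Omega(a,a')=\om(Ta,Ta')+O\big(|\mu|\,|a|\,|a'|\big).
\end{equation}

Let $z_0:=z(0)$. We apply Stokes' theorem to the cone \eqref{eq:cone} and freeze the coefficients of $\phi^*\Omega$ at $z_0$. By \eqref{eq:zdot} this gives
\[n\int_0^1\alpha(\dot x)\,dt=\int_0^n\alpha_0(\dot z)\,dt=\frac12\int_0^n(\phi^*\Omega)_{z_0}(z-z_0,\dot z)\,dt+O(\bl^3).\]
For $z\in B$ and $\zeta\in H_{x_0}$ put $T_z\zeta:=T\big((d\phi(z)\zeta)^H\big)$. Consider the closed curve $f:=T_{z_0}(z-z_0)$, of period $n$, in the Hermitian vector space $T_{\phi(z_0)}M$. Since $\Omega$ is basic, \eqref{eq:OmT} and \eqref{eq:osc} yield
\[n\int_0^1\alpha(\dot x)\,dt=\frac12\int_0^n\om(f,\dot f)\,dt+O(\eps\bl^2).\]
The linear isoperimetric inequality \cite[Section 4.4]{MS} states that
\[\Big|\frac12\int_0^n\om(f,\dot f)\,dt\Big|\le\frac1{4\pi}\Big(\int_0^n|\dot f|\,dt\Big)^2 .\]
Finally, $|T_z\dot z|=h_0$ by invariance. Hence
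\[|\dot f|=|T_{z_0}\dot z|\le h_0+C|z-z_0|\,|\dot z|\le h_0+C\bl\,|\dot x^H| ,\]
so $f$ has length at most $n\|h_0\|_1+C\bl^2$. As $\|h_0\|_1\le\bl\le\eps$, Claim \ref{cl:area} follows.
\medskip

By Claim \ref{cl:lip}, \eqref{eq:split} and \eqref{eq:osc}, there is a constant $C_1$ with
\[\sqrt{h_0^2+\dot y_0^2}\le(1+C_1\eps)|\dot x^H|\quad\text{a.e.}\]
Define
\[h:=\frac{h_0}{1+C_1\eps},\qquad y:=\min y_0+\frac{y_0-\min y_0}{1+C_1\eps}.\]
Then \eqref{eq:key1} holds. Furthermore $y_0\le y+C\eps\bl$ and $\|h_0\|_1^2\le\|h\|_1^2+C\eps\bl^2$. Insert these bounds and Claim \ref{cl:area} into \eqref{eq:first}. Both $\bl$ and $\|v\|_1$ are at most $\|\dot x+L_x\xi\|_1$, so we obtain \eqref{eq:key2}.
\end{proof}

\subsection{Proof of the isoperimetric inequality}\label{subsec:proof}

The range of exponents comes from the following inequality on the circle.

\begin{prop}\label{prop:circle}
Let $4\pi c\ge1$, and let $p,q\in[1,\infty]$ satisfy $p'\le q+(4\pi c)^2$. Let $h,v,y:S^1\to[0,\infty)$ be continuous, with $y$ Lipschitz, and put $W:=\sqrt{h^2+v^2+\dot y^2}$. Then
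\begin{equation}\label{eq:circle}
c\|h\|_1^2+\int_0^1yv\,dt\le c\|W\|_p^2+\frac1{4c}\|y\|_q^2 .
\end{equation}
\end{prop}

\begin{proof}\setcounter{claim}{0}
Put $N:=\|y\|_q$ and $b:=2c\|h\|_1$. Since $b\|h\|_1-b^2/(4c)=c\|h\|_1^2$, it suffices to show that
\begin{equation}\label{eq:goal}
\int_0^1(bh+yv)\,dt\le c\|W\|_p^2+\frac{b^2+N^2}{4c}.
\end{equation}
If $q=\infty$ or $y$ is constant, then $y\le N$. The left hand side is then at most $\sqrt{b^2+N^2}\,\|W\|_1$, and \eqref{eq:goal} follows.

Otherwise we have $y_-:=\min y<N<y_+:=\max y$. Put
\[d:=(4\pi c)^2\ge1,\qquad r:=q+d\ge2 .\]
Then $r'\le p$. Define $X:[y_-,y_+]\to[0,\infty)$ by requiring that $X(\tau)^r$ be an affine function of $\tau^q$ and that $X(y_\pm)=y_\pm$. Since $\tau^r$ is a strictly convex function of $\tau^q$, the function
\[U(\tau):=X(\tau)^2-\tau^2\]
is positive on $(y_-,y_+)$. It vanishes at both endpoints.

\begin{claim}\label{cl:U}
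We have $2\int_{y_-}^{y_+}\sqrt U\,d\tau\ge U(N)/(4c)$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:U}.}
Let $0<a<U(N)$, and let $(y_1,y_2)$ be the component of $\{U>a\}$ that contains $N$. Then $X(y_i)^2=y_i^2+a$. Choose a random variable $Y$ with values $y_1,y_2$ and $\|Y\|_q=N$. The affine dependence gives $X(N)=\|X(Y)\|_r$. By Minkowski's inequality and Lemma \ref{le:means} of the appendix,
\[X(N)^2=\|Y^2+a\|_{r/2}\le\|Y\|_r^2+a\le N^2+\frac d4(y_2-y_1)^2+a .\]
So the set $\{U>a\}$ has measure at least $2\sqrt{(U(N)-a)/d}$. Therefore
\[\int_{y_-}^{y_+}\sqrt U\,d\tau=\int_0^\infty\big|\{U>a\}\big|\frac{da}{2\sqrt a}\ge\frac1{\sqrt d}\int_0^{U(N)}\sqrt{\frac{U(N)-a}a}\,da=\frac{\pi U(N)}{2\sqrt d}.\]
Since $\sqrt d=4\pi c$, this is Claim \ref{cl:U}.
\medskip

By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:calib}
bh+yv+\sqrt{U(y)}\,|\dot y|\le\sqrt{b^2+X(y)^2}\;W\quad\text{a.e.}
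\end{equation}
The periodic function $y$ passes from $y_-$ to $y_+$ and back. By Claim \ref{cl:U}, the integral of the third term in \eqref{eq:calib} is therefore at least $U(N)/(4c)$.

The affine dependence also gives $\|X(y)\|_r=X(N)$. By the inequalities of H\"older and Minkowski, the integral of the right hand side of \eqref{eq:calib} is at most
\begin{align*}
\|b^2+X(y)^2\|_{r/2}^{1/2}\,\|W\|_{r'}&\le\sqrt{b^2+X(N)^2}\,\|W\|_p\\
&\le c\|W\|_p^2+\frac{b^2+N^2+U(N)}{4c}.
\end{align*}
The terms $U(N)/(4c)$ cancel, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isoperi}]
Let $\de\le1$ and $C_1$ be the constants of Lemma \ref{le:key}. Abbreviate
\[\bl:=\bl(x),\qquad P:=\|\dot x+L_x\xi\|_p,\qquad N:=\|\rho\circ x\|_q .\]
Then $\bl\le P$ and $\min\rho\circ x\le N$. The number $c_1:=c(1+C_1\bl)$ also satisfies \eqref{eq:range}. We combine Lemma \ref{le:key} with Proposition \ref{prop:circle} for $c_1$, and use $NP\le c_1P^2+N^2/(4c_1)$:
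\begin{align*}
|\A(x,\xi)|&\le c_1P^2+\frac{N^2}{4c_1}+C_1\bl\,NP+C_1\bl\,P^2\\
&\le(1+C_1\bl)\Big(c_1P^2+\frac{N^2}{4c_1}\Big)+C_1\bl\,P^2\\
&=\big(c(1+C_1\bl)^2+C_1\bl\big)P^2+\frac{N^2}{4c}.
\end{align*}
Since $1\le4\pi c$, this gives \eqref{eq:isoperi} with $C:=2C_1+C_1^2+4\pi C_1$.
\end{proof}

Corollary \ref{cor:free} is the case $k_K=1$, $c=1/(4\pi)$, because $p'-1=1/(p-1)$ and $\rho\le|\mu|/m_K$.

\subsection{Proof of sharpness}\label{subsec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
On $(-1,1)\times\C\times\R/\Z$ use coordinates $(y,z,\varphi)$, with $z=z_1+iz_2$. Define
\[\alpha:=\tfrac12(z_1dz_2-z_2dz_1),\qquad\theta:=d\varphi+\alpha,\qquad\beta:=\alpha-y\theta .\]
The form $\om:=d\beta=(1-y)\,dz_1\wedge dz_2+\theta\wedge dy$ is symplectic and compatible with the metric $(1-y)|dz|^2+\theta^2+dy^2$. The group $\G:=\R/\Z$ acts by translating $\varphi$, with moment map $\mu=y$, and $|L_x\xi|=|\xi|$.

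All these structures descend to the quotient $M$ by the free $\Z_k$-action generated by
\begin{equation}\label{eq:Zk}
(y,z,\varphi)\mapsto(y,\,e^{2\pi i/k}z,\,\varphi+1/k).
\end{equation}
The set $K:=\{|y|\le\frac12,\ |z|\le1\}$ has $k_K=k$ and $m_K=1$. We have $\rho=|\mu|$, and $\beta$ is a global equivariant primitive.

First consider the loop $x(t):=[y,\tau e^{2\pi it/k},t/k]$, where $y$ and $\tau>0$ are small constants. Choose $\xi$ so that $\eta:=\xi+\theta(\dot x)$ is a given constant. Then
\[\A(x,\xi)=-\frac{\pi\tau^2}k+y\eta,\qquad\bl(x)=\frac{2\pi\tau}k\sqrt{1-y},\qquad|\dot x+L_x\xi|^2=\bl(x)^2+\eta^2 .\]
The choice $y=\eta=0$ shows that $4\pi c\ge k$ in (i). For (ii), take $y=\tau$ and $\eta=-2\pi\tau/k$. With $c=k/(4\pi)$ and $V^2:=|\dot x+L_x\xi|^2=(2\pi\tau/k)^2(2-\tau)$ we get
\[|\A(x,\xi)|-cV^2-\frac{y^2}{4c}=\frac{\pi\tau^3}k\ge c^2\,\bl(x)V^2 .\]
Since $V$ and $\mu\circ x$ are constant, this proves (ii) for all $p$ and $q$.

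To finish the proof of (i), let $y,\xi:S^1\to\R$ be smooth. Apply the hypothesis to the pairs $([\eps y,0,0],\eps\xi)$, divide by $\eps^2$, and let $c'\to c$. This gives
\begin{equation}\label{eq:flat}
\int_0^1y\xi\,dt\le c\,\Big\|\sqrt{\dot y^2+\xi^2}\Big\|_p^2+b\|y\|_q^2 .
\end{equation}
The choice $y=1$, $\xi=1/(2c)$ yields $4bc\ge1$.

Suppose now that $4bc=1$. If $q=\infty$ or $p\ge2$, there is nothing to prove. Let $q<\infty$ and $1<p<2$, and take
\[y:=1+\tau\cos2\pi t,\qquad\xi:=\frac1{2c}\Big(1+\frac{\tau\cos2\pi t}{p-1}\Big).\]
Up to terms of order $\tau^3$, the three terms of \eqref{eq:flat} are
\[\frac1{2c}\Big(1+\frac{\tau^2}{2(p-1)}\Big),\quad\frac1{4c}\Big(1+\frac{\tau^2}{2(p-1)}+8\pi^2c^2\tau^2\Big),\quad\frac1{4c}\Big(1+\frac{q-1}2\tau^2\Big).\]
So the right hand side minus the left hand side equals
\[\frac{\tau^2}{8c}\big(q+(4\pi c)^2-p'\big)+O(\tau^3),\]
and hence $p'\le q+(4\pi c)^2$. Finally, if \eqref{eq:flat} holds for $p=1$, then it holds for every $p>1$. By what we have just shown, this forces $q=\infty$.
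\end{proof}

\section{Symplectic vortices}\label{sec:vort}

Assume (H$^\circ$), and put $K:=\{|\mu|\le\eps_0\}$ for a small $\eps_0>0$. Then $K$ is a compact subset of $M^\circ$, and $k_K=k$ by the slice theorem. Since $\mu$ is a submersion on $M^\circ$, we may assume that every $x\in K$ lies within distance $C|\mu(x)|$ of $\mu^{-1}(0)$. Hence $|L_x\xi|\ge m(1-C|\mu(x)|)|\xi|$. After shrinking $\eps_0$ we obtain
\begin{equation}\label{eq:mrho}
m\rho\le(1+C|\mu|)\,|\mu|\quad\text{on }K .
\end{equation}
(If $\G$ is trivial, all terms involving $\mu$, $\rho$ or $y$ in this section are absent.) For a solution of \eqref{eq:vort} we abbreviate
\[\A(s):=\A\big(u(s,\cdot),\Psi(s,\cdot)\big)\]
whenever $u(s,\cdot)$ is a loop in $K$ that is short in the quotient.

\subsection{Energy action identity}\label{subsec:identity}

In \cite[Proposition 11]{Zi1} every loop $u(s,\cdot)$ is required to lie in $K$ and to be short in the quotient. We need this only for the two boundary loops, provided that the energy is small.

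\begin{prop}[Energy action identity]\label{prop:identity}
For every compact set $Z\subseteq M$ there is $\de>0$ with the following property. Let $\lam$ be any smooth positive function on $[s_-,s_+]\times S^1$, and let $w$ be a smooth solution of \eqref{eq:vort} on this cylinder, with $u$ taking values in $Z$. Assume that its energy $E(w)$ is less than $\de$, and that the loops $u(s_\pm,\cdot)$ lie in $K$ and satisfy $\bl(u(s_\pm,\cdot))<\de$. Then
\[E(w)=\A(s_-)-\A(s_+).\]
\end{prop}

\begin{proof}\setcounter{claim}{0}
Enlarge $Z$ to an invariant compact neighborhood of $K$. Choose a regular sublevel set of a proper invariant function whose interior $M'$ contains $Z$. Then $H^2_\G(M';\R)$ is spanned by finitely many integral classes.

We use the Cartan model \cite{GuS}. A class in $H^2_\G(M';\R)$ is represented by a pair $(\om',\mu')$, where $\om'$ is a closed invariant two-form, $\mu':M'\to\g^*$ is equivariant, and $\om'(L\xi,\cdot)=d\lan\mu',\xi\ran$. Consider a principal bundle over a closed oriented surface, with a connection $A$ and an equivariant map $u$ to $M'$. The value of the class on these data is the integral of $u^*\om'-d\lan\mu'\circ u,A\ran$ over the surface; see \cite{CGS}. On the cylinder, where $A=\Phi\,ds+\Psi\,dt$, a direct computation gives
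\begin{equation}\label{eq:integrand}
u^*\om'-d\lan\mu'\circ u,A\ran=\big(\om'(v_s,v_t)-\lan\mu'\circ u,F\ran\big)\,ds\wedge dt .
\end{equation}

\begin{claim}\label{cl:basic}
Every class has a representative $(\om',\mu')$ with $\mu'=0$ on $K$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:basic}.}
Let $\chi$ be an invariant smooth function that equals $1$ on $K$ and has compact support in $M'\cap M^\circ$. For any representative $(\om',\mu')$, the pair
\[\big(\om'+d(\chi\lan\mu',\theta\ran),\ (1-\chi)\mu'\big)\]
represents the same class. This proves Claim \ref{cl:basic}.
\medskip

Fix such representatives $(\om_j,\mu_j)$ for a finite spanning set of integral classes. Since $|\mu|>\eps_0$ outside $K$, we have $|\mu_j|\le C|\mu|$ on $Z$. By \eqref{eq:vort}, the integrand \eqref{eq:integrand} for $(\om_j,\mu_j)$ is therefore bounded by
\[C\big(|v_t|^2+\lam^2|\mu\circ u|^2\big).\]
Here $C$ does not depend on $\lam$. For the pair $(\om,\mu)$ the integrand equals $|v_t|^2+\lam^2|\mu\circ u|^2$.

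Put $n:=k!$ and pull $w$ back to $[s_-,s_+]\times\R/n\Z$. Lemma \ref{le:lift}(ii) provides data $g_\pm$, $x'_\pm$, $\xi'_\pm$, $u'_\pm$ for the two boundary loops. For small $\de$ the disks $u'_\pm$ lie in $Z$. Attach them to the cylinder, using $g_\pm$ as clutching functions, and extend the connections $\xi'_\pm dt$ over the disks. After reparametrizing near the two seams, which does not change the integrals, we have a smooth bundle over $S^2$ with a connection and an equivariant map to $M'$. Let $I(\om',\mu')$ be the value of a class on these data.

The disks contribute
\[\mp\Big(\int_\D (u'_\pm)^*\om'-\int_0^n\lan\mu'\circ x'_\pm,\xi'_\pm\ran\,dt\Big).\]
For $(\om_j,\mu_j)$ the second integral vanishes and the first is $O(\de^2)$. Hence $|I(\om_j,\mu_j)|\le C(\de+\de^2)$. These numbers are integers, so they all vanish if $\de$ is small. By linearity $I(\om,\mu)=0$. On the other hand, \eqref{eq:lift} gives
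\[I(\om,\mu)=n\big(E(w)-\A(s_-)+\A(s_+)\big).\]
This proves the proposition.
\end{proof}

\subsection{Proof of the decay estimate}\label{subsec:decay}

\begin{proof}[Proof of Theorem \ref{thm:decay}]\setcounter{claim}{0}
Constants may now also depend on $\inf\sigma$ and on the closure of $u(\Sigma)$. Put
\[e(s):=\int_0^1\big(|v_t|^2+\lam^2|\mu\circ u|^2\big)(s,t)\,dt=-E'(s).\]
By the definition of $\sigma$, every Lipschitz function $f$ on $S^1$ satisfies
\begin{equation}\label{eq:Ray}
\sigma(s)\int_0^1f^2\,dt\le\int_0^1\big(\dot f^2+m^2\lam(s,t)^2f^2\big)\,dt .
\end{equation}

\begin{claim}\label{cl:slice}
There are constants $e_0>0$ and $C_1$ such that $\A(s)$ is defined whenever $e(s)\le e_0$, and then
\[2\kappa(s)|\A(s)|\le\big(1+C_1\sqrt{e(s)}\big)\,e(s).\]
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:slice}.}
We drop $s$ from the notation. The function $f:=|\mu\circ u|$ satisfies $|\dot f|\le C|v_t|$, because $|\mu|$ is invariant and $u$ has precompact image. By \eqref{eq:Ray} we get $\|f\|_2^2\le Ce$. Hence
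\[\max|\mu\circ u|\le\|f\|_2+\|\dot f\|_1\le C\sqrt e .\]
Also $\bl(u(s,\cdot))\le\|v_t\|_1\le\sqrt e$. So for small $e$ the loop lies in $K$ and Lemma \ref{le:key} applies, with an error term of at most $Ce^{3/2}$.

Let $h,v,y$ be the functions of that lemma. Using $\kappa\le2\pi/k$, $\kappa^2\le\sigma$ and \eqref{eq:Ray}, we obtain
\begin{align*}
2\kappa|\A|&\le\int_0^1\big(h^2+v^2+\kappa^2y^2\big)\,dt+Ce^{3/2}\\
&\le\int_0^1\big(h^2+v^2+\dot y^2+m^2\lam^2y^2\big)\,dt+Ce^{3/2}.
\end{align*}
By \eqref{eq:key1} and \eqref{eq:mrho}, the last integral is at most $(1+C\sqrt e)\,e$. This proves Claim \ref{cl:slice}.
\medskip

Let $\de$ be the constant of Proposition \ref{prop:identity} for $Z:=\overline{u(\Sigma)}$. We may assume that $e_0<\de^2$. Choose $s_0$ such that $E(s_0)<\min\{\de,e_0/(4\pi)\}$.

\begin{claim}\label{cl:ode}
For every $s\ge s_0$ we have $2\kappa E\le\big(1+C_2\sqrt E\big)e$, where $C_2:=\sqrt{4\pi}\,C_1$.
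\end{claim}

\noindent{\bf Proof of Claim \ref{cl:ode}.}
If $e(s)\ge4\pi E(s)$, the inequality is clear, since $\kappa\le2\pi$. Otherwise $e(s)<4\pi E(s)<e_0$. As $e$ is integrable, there is a sequence $s_\nu\to\infty$ with $e(s_\nu)\to0$. Since $\inf\kappa>0$, Claim \ref{cl:slice} gives $\A(s_\nu)\to0$. Applying Proposition \ref{prop:identity} on $[s,s_\nu]\times S^1$ and letting $\nu\to\infty$, we find $E(s)=\A(s)$. Claim \ref{cl:ode} now follows from Claim \ref{cl:slice}.
\medskip

As long as $s\ge s_0$ and $E(s)>0$, Claim \ref{cl:ode} says that
\[\frac d{ds}\big(\log E+2C_2\sqrt E\big)\le-2\kappa .\]
Integration gives
\[E(s)\le E(s_0)\,e^{2C_2\sqrt{E(s_0)}}\exp\Big(-2\int_{s_0}^s\kappa(s')\,ds'\Big).\]
This is trivially true where $E(s)=0$. After enlarging the constant to cover $[0,s_0]$, we obtain \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
Under these hypotheses, \cite[Lemma 13]{Zi1} states that for large $s$ the value of $\lam^2e_w$ at $(s,t)$ is at most $32/\pi$ times the energy in the ball of radius $\frac12$ around $(s,t)$. Hence $\lam^2e_w(s,t)\le\frac{32}\pi E(s-\frac12)$ for large $s$. Now use \eqref{eq:decay} and $\kappa\le2\pi$. The remaining values of $s$ form a compact interval. If $\lam\ge2\pi/m$, then $\sigma\ge4\pi^2$, and so $\kappa=2\pi$.
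\end{proof}

\begin{rmk}\label{rmk:opt}
(a) The rate is attained. Let $M$ be the quotient of $\R\times\C{\rm P}^1\times\R/\Z$ by \eqref{eq:Zk}. We equip it with the form $\om_{\rm FS}+d\varphi\wedge dy$, the product metric, and the circle action that translates $\varphi$. Then $\mu=y$ and $m=1$. Let $\lam$ depend only on $t$, and let $f\ne0$ solve $-\ddot f+\lam^2f=\sigma f$. Put $y:=e^{-\sqrt\sigma s}f(t)$, so that $\Delta y=\lam^2y$. Then
\[u:=\big[y,\,e^{-2\pi(s+it)/k},\,-t/k\big],\qquad\Phi:=\p_ty,\qquad\Psi:=\tfrac1k-\p_sy\]
solves \eqref{eq:vort}. Its tail energy is comparable to $e^{-4\pi s/k}+e^{-2\sqrt\sigma s}$, and hence to $e^{-2\kappa s}$.

(b) Some lower bound on $\sigma$ is needed. Let $S^1$ rotate $\C$, with $\mu(z)=\pi(1-|z|^2)$, and let $\lam:=1/(1+s)$. Then $u=0$, $\Phi=0$, $\Psi=\pi/(1+s)$ is a solution with $E(s)=\pi^2/(1+s)$. The right hand side of \eqref{eq:decay} would be $C(1+s)^{-4\pi}$.

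(c) In the rate $\kappa$, the number $k$ serves only as an upper bound for the periods $n$ of the loops $u(s,\cdot)$ in Claim \ref{cl:slice}. Suppose that these loops are known to converge uniformly, modulo gauge, to a loop $t\mapsto\exp(t\eta)x_0$; compare \cite{CWW}. Then for large $s$ the period $n$ is the order of $\exp\eta$, and $k$ may be replaced by this order.
\end{rmk}

\appendix
\section{Inequality for power means}\label{sec:means}

For a random variable $Y\ge0$ we write $\|Y\|_r:=(\E Y^r)^{1/r}$. For $q=d=1$ the following lemma reduces to Popoviciu's classical bound on the variance.

\begin{lemma}\label{le:means}
Let $q\ge1$, $d\ge1$ and $r:=q+d$. Let $Y$ take the two values $0\le y_1<y_2$, each with positive probability. Then
\[\|Y\|_r^2-\|Y\|_q^2\le\frac d4(y_2-y_1)^2 .\]
\end{lemma}

\begin{proof}
Put $a:=(y_2-y_1)/2$ and
\[f(\tau):=\|Y+\tau\|_r^2-\|Y+\tau\|_q^2,\qquad\tau\ge-y_1 .\]
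This function is continuous, and smooth for $\tau>-y_1$. To prove that $f\le da^2$, it suffices to check this bound at infinity, at $-y_1$, and at critical points.

\emph{At infinity.} For $j\ge1$, Taylor expansion gives
\[\|Y+\tau\|_j^2=(\tau+\E Y)^2+(j-1)\operatorname{Var}Y+O(1/\tau).\]
So $f(\tau)\to d\operatorname{Var}Y\le da^2$.

\emph{At $-y_1$.} Let $b:=\mathbb P(Y=y_2)^{2/r}$. Since $r/q\le1+d$, Bernoulli's inequality gives
\[f(-y_1)=4a^2\big(b-b^{r/q}\big)\le4a^2b\,(1-b^d)\le4a^2d\,b(1-b)\le da^2 .\]

\emph{At a critical point.} After translating $Y$ we may assume that $y_1>0$ and $f'(0)=0$. Write $M_j:=\E Y^j$, $X:=\|Y\|_r$ and $N:=\|Y\|_q$. The condition $f'(0)=0$ means
\[X^{2-r}M_{r-1}=N^{2-q}M_{q-1}.\]
Consider the tilted expectation $\E'Z:=\E(Y^{q-1}Z)/M_{q-1}$. Define $\gamma\in(y_1,y_2)$ by $\gamma^d=\E'Y^d=M_{r-1}/M_{q-1}$. Then $N^{2-q}=X^{2-r}\gamma^d$, and so
\begin{equation}\label{eq:f0}
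f(0)=X^{2-r}M_r-N^{2-q}M_q=X^{2-r}M_{q-1}\,\E'\big(Y(Y^d-\gamma^d)\big).
\end{equation}
Since $\E'(Y^d-\gamma^d)=0$, we may replace the first factor $Y$ in the last expectation by $Y-y_1-y_2+\gamma$. We have
\[(Y-y_1-y_2+\gamma)(Y-\gamma)=a^2-\Big(\gamma-\frac{y_1+y_2}2\Big)^2\le a^2 .\]
With $D:=(Y^d-\gamma^d)/(Y-\gamma)>0$, the expectation in \eqref{eq:f0} is therefore at most $a^2\,\E'D$.

The number $1/D$ is the mean of the convex function $\frac1dt^{1/d-1}$ over the interval between $Y^d$ and $\gamma^d$. So it is at least the value of this function at the midpoint, which means that
\[D\le d\Big(\frac{Y^d+\gamma^d}2\Big)^{1-1/d}.\]
Jensen's inequality now gives $\E'D\le d\gamma^{d-1}$. Finally, $M_j\le X^j$ for $0\le j\le r$, and hence
\[M_{q-1}\gamma^{d-1}=M_{q-1}^{1/d}\,M_{r-1}^{1-1/d}\le X^{r-2}.\]
Inserting these bounds into \eqref{eq:f0} yields $f(0)\le da^2$.
\end{proof}

\end{document}
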